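\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\V}{\mathcal V}

\begin{document}
\title{A Topological Obstruction to Every Conformal Method with Prescribed Mean Curvature for the Vacuum Einstein Constraint Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conformal method and its variants seek to parameterize the vacuum initial data with a given conformal class and a given mean curvature $\tau$ by a transverse-traceless tensor. We show that no method of this kind can succeed in general, because the set to be parameterized is disconnected. On every closed manifold of dimension $n\geq3$, in every conformal class and for every $k$, this set has at least $k$ connected components for an $L^p$-open and dense set of positive $\tau$. For generic nonnegative $\tau\in L^p$ it has infinitely many. The proof rests on a local gap theorem for the conformal factor, which holds with no restriction on the trace-free part of the second fundamental form.
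\end{abstract}

\tableofcontents

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\ge3$. A Riemannian metric $\widetilde g$ and a symmetric $2$-tensor $\widetilde K$ on $M$ are the fundamental forms of a Cauchy surface in a vacuum space-time exactly when
\begin{equation}\label{constraints}
R_{\widetilde g}-|\widetilde K|^2_{\widetilde g}+(\tr_{\widetilde g}\widetilde K)^2=0,\qquad \dv_{\widetilde g}\widetilde K-d\tr_{\widetilde g}\widetilde K=0
\end{equation}
(see \cite{CBG}). A basic problem is to describe the solutions by freely chosen data.

In the conformal method of Lichnerowicz, Choquet-Bruhat and York \cite{Li,CBY,York}, the free data are a conformal class $[g]$, a mean curvature $\tau$ and a TT-tensor $\sigma$, that is, a symmetric tensor with zero trace and divergence. Let $N=2n/(n-2)$, let $LW=\mathcal L_Wg-\frac2n(\dv W)g$, and fix an auxiliary positive function $\mathcal N$, the lapse. Writing
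$$\widetilde g=\varphi^{N-2}g,\qquad \widetilde K=\frac\tau n\widetilde g+\varphi^{-2}\Big(\sigma+\frac{LW}{2\mathcal N}\Big)$$
and $\Delta=\dv\nabla$, one turns \eqref{constraints} into
\begin{equation}\label{CE}
\begin{aligned}
-\frac{4(n-1)}{n-2}\Delta\varphi+R\varphi+\frac{n-1}n\tau^2\varphi^{N-1}&=\Big|\sigma+\frac{LW}{2\mathcal N}\Big|^2\varphi^{-N-1},\\
\dv\frac{LW}{2\mathcal N}&=\frac{n-1}n\varphi^Nd\tau .
\end{aligned}
\end{equation}
Denote by $\V(g,\tau)$ the set of \emph{all} solutions to \eqref{constraints} with conformal class $[g]$ and mean curvature $\tau$. If $\tau$ is a nonzero constant, \eqref{CE} identifies $\V(g,\tau)$ with the space of TT-tensors, with the origin removed when the Yamabe invariant is nonnegative \cite{Is}. Much work has gone into extending this picture beyond constant mean curvature (CMC):
\begin{itemize}
\item Existence is known near the CMC case (Isenberg--Moncrief \cite{IM}), and for small $\sigma$ in Yamabe-positive classes (Holst--Nagy--Tsogtgerel \cite{HNT}, Maxwell \cite{Ma09}; see also \cite{CG}).
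\item Dahl--Gicquaud--Humbert \cite{DGH} gave a criterion for existence in terms of a limit equation. Nguyen \cite{Ng}, our starting point, unified these results by fixed point methods. He also obtained solutions when $\sigma$ is small in $L^2$, and extended the near-CMC condition that $d\tau/\tau$ be small in $L^n$.
\item Nonexistence and nonuniqueness for \eqref{CE} were proved for special data by Maxwell \cite{Ma11} and Nguyen \cite{Ng2}, and observed numerically by Dilts--Holst--Kozareva--Maxwell \cite{DHKM}. Anderson \cite{An} studied the map from solutions to free data by degree theory.
\item Gicquaud--Gl\"ockle \cite{GG} found nonzero homotopy groups in the space of all vacuum data on many spin manifolds of dimension at least $6$. Their classes consist of CMC data, on which the conformal method works.
\end{itemize}
The negative results on \eqref{CE} concern one way of extracting $\sigma$ from $\widetilde K$. There are many others: one may change the lapse \cite{Ma14}, or let the splitting depend on the unknown $\varphi$ \cite{De}. This leaves open whether the fault lies with the splitting or with the use of $([g],\tau)$ as free data.

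In this paper we show that no choice of splitting helps. \emph{For every conformal class on $M$ and every $k$, the space $\V(g,\tau)$ has at least $k$ connected components for an $L^p$-open and dense set of positive $\tau$} (Theorem \ref{main}). The property is stable under perturbation of $g$, and no assumption is made on the Yamabe invariant or on conformal Killing fields. It occurs for smooth $\tau$ with $d\tau/\tau$ arbitrarily small in $L^q$, for any $q<n$. Consequently $([g],\tau)$ cannot be completed to a continuous parameterization of vacuum data by a parameter ranging over a connected space (Corollary \ref{nogo}). Methods that do not prescribe $\tau$, such as the drift formulation \cite{MaD}, are not affected.

The components are separated by a local mechanism. We construct a positive mean curvature on a cube for which the conformal factor of a solution cannot have intermediate size (Theorem \ref{gap}). We then produce solutions on both sides of this gap.

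Section 2 fixes the notation. Section 3 derives the main theorem from the gap theorem and an existence result. These two are proved in Sections 4 and 5.

\section{Preliminaries}
Throughout, $2n<p<\infty$ is fixed and
$$\kappa=\frac{n-1}n,\qquad c=2(n-1),\qquad b=(n-1)(n-2).$$
Let $\mathcal D$ be the set of pairs $(g,\tau)$, with $g$ a smooth metric and $\tau\in L^p$, equipped with the topology of $C^2\times L^p$. Any data with conformal class $[g]$ and mean curvature $\tau$ can be written uniquely as
$$\widetilde g=e^{2w}g,\qquad \widetilde K=\frac\tau n\widetilde g+e^{(2-n)w}K,$$
with $K$ symmetric and trace-free. In these variables \eqref{constraints} reads
\begin{subequations}\label{sys}
\begin{align}
\mathcal H(w,K):=R-c\Delta w-b|\nabla w|^2+\kappa\tau^2e^{2w}-e^{(2-2n)w}|K|^2&=0,\label{ham}\\
\dv K&=\kappa e^{nw}d\tau.\label{mom}
\end{align}
\end{subequations}
We define $\V(g,\tau)$ as the space of solutions $(w,K)\in W^{2,p/2}\times L^p$. Since $W^{2,p/2}\subset C^1$, Equation \eqref{mom} makes sense in $W^{-1,p}$.

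\begin{Remark}\label{scaling}
If $(w,K)$ is a solution for $(g,\tau)$ and $s,t>0$ are constants, then the rescaled data $(t^2\widetilde g,t\widetilde K)$ give a solution for $(s^{-2}g,\tau/t)$, with $w$ replaced by $w+\log(st)$.
\end{Remark}

Let $\mathfrak c$ be the space of conformal Killing fields of $g$. We use the following standard facts. For $1<r<\infty$ and $i=0,1$, the elliptic operator $\dv L:W^{i+1,r}\to W^{i-1,r}$ has kernel $\mathfrak c$, and its range is the annihilator of $\mathfrak c$. Moreover, if $X$ and $LX$ belong to $L^r$, then $X\in W^{1,r}$ and
\begin{equation}\label{korn}
\|X\|_{W^{1,r}}\le C(g,r)\big(\|LX\|_{L^r}+\|X\|_{L^r}\big).
\end{equation}
For smooth $\tau$ we shall consider the condition
\begin{equation}\label{nosym}
X\in\mathfrak c\ \text{ and }\ X(\tau)\equiv0\quad\Longrightarrow\quad X=0 .
\end{equation}

\begin{Lemma}\label{iso}
Assume \eqref{nosym}, let $u>0$ be smooth and set $\mathcal F=\{X(\tau):X\in\mathfrak c\}$. For $i=0,1$, the map $(\psi,W)\mapsto\dv LW-\psi u\,d\tau$ is an isomorphism from $\mathcal F\times(W^{i+1,p}\cap\mathfrak c^\perp)$ onto $W^{i-1,p}$.
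\end{Lemma}
\begin{proof}
The form $\int uX(\tau)Y(\tau)$ is positive definite on $\mathfrak c$. So for each $\xi\in W^{i-1,p}$ there is exactly one $\psi\in\mathcal F$ such that $\xi+\psi u\,d\tau$ annihilates $\mathfrak c$.
\end{proof}

Finally, fix $1\le q<n$. For smooth positive functions we use the distance
$$\mathbf d(\tau,\tau')=\|\tau-\tau'\|_{L^p}+\Big\|\frac{d\tau}\tau-\frac{d\tau'}{\tau'}\Big\|_{L^q}+\operatorname{Vol}\{\tau\ne\tau'\}.$$

\section{Vacuum Data with Prescribed Conformal Class and Mean Curvature}
The following is our main result.

\begin{Theorem}\label{main}
For every $k\ge1$ there is an open set $\mathcal O_k\subset\mathcal D$ with the following properties.
\begin{itemize}
\item If $(g,\tau)\in\mathcal O_k$, then $\V(g,\tau)$ contains $k$ disjoint nonempty subsets that are both open and closed. If $\tau$ is smooth, each of them contains a smooth solution.
\item For every smooth metric $g$, every smooth $\tau_0>0$ and every $\epsilon>0$, there is a smooth $\tau>0$ with $\mathbf d(\tau,\tau_0)<\epsilon$ and $(g,\tau)\in\mathcal O_k$.
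\end{itemize}
\end{Theorem}

In particular, the smooth pairs in $\mathcal O_k$ form an open set for the $C^\infty$ topology, and this set projects onto the space of all metrics.

The proof has two ingredients. Let $Q=(-\frac12,\frac12)^n$, let $B\subset\mathbb R^n$ be the ball of radius $n$ about the origin, and let $\delta$ be the Euclidean metric. Set $T(t)=\min\{1,\max\{t,0\}\}$.

\begin{Theorem}[Gap]\label{gap}
There are $\epsilon_*>0$ and a smooth function $\tau_*\ge\frac12$ on $\mathbb R^n$, equal to $1$ outside $Q$, with the following property. If
$$\|g-\delta\|_{C^2(B)}+\|\tau-\tau_*\|_{L^2(B)}<\epsilon_*,$$
then every solution $(w,K)$ to \eqref{sys} on $B$ satisfies
$$\int_QT(w)\,dx\ne\frac12 .$$
\end{Theorem}
No boundary condition is imposed here, and no bound on $w$ or $K$ is assumed.

\begin{Proposition}[Large solutions]\label{large}
Let $g$ and $\tau_0>0$ be smooth, and let $\epsilon>0$ and $t\in\mathbb R$. There are a smooth $\tau>0$ with $\mathbf d(\tau,\tau_0)<\epsilon$ and a constant $t'$ such that every pair near $(g,\tau)$ in $\mathcal D$ admits a solution to \eqref{sys} with $t\le w\le t'$. This solution is smooth when the mean curvature is smooth.
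\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We say that a pair belongs to $\mathcal O_k$ if there are an open neighborhood $\mathcal U$ of it, continuous functions $\Theta_1,\dots,\Theta_{k-1}:C^0(M)\to\mathbb R$ and a constant $t'$ such that, for every pair in $\mathcal U$,
\begin{itemize}
\item[(a)] $\Theta_i(w)\neq0$ for all $i$ and all solutions $(w,K)$;
\item[(b)] there are $k$ solutions with $w\le t'$, smooth if the mean curvature is smooth, whose sign vectors $(\operatorname{sign}\Theta_i(w))_i$ are distinct.
\end{itemize}
The set $\mathcal O_k$ is open. By (a) the sign vector is locally constant on the space of solutions, which gives the first property. We prove the second by induction on $k$. The case $k=1$ is Proposition \ref{large}.

Let $(g,\tau)\in\mathcal O_k$ with $\tau$ smooth and positive, and let $\mathcal U,\Theta_i,t'$ be as above. It suffices to find $\tau'$, arbitrarily $\mathbf d$-close to $\tau$, with $(g,\tau')\in\mathcal O_{k+1}$. Take normal coordinates $x$ at a point $o$, and for small $s>0$ set
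$$\tau_s(x)=\tau(x)\tau_*(x/s),\qquad \Theta_k(w)=\int_QT\big(w(sy)+\log(s\tau(o))\big)\,dy-\frac12,$$
with $\tau_s=\tau$ outside the chart. Then $\mathbf d(\tau_s,\tau)=O(s^{n/p}+s^{n/q-1})\to0$ as $s\to0$. On $B$, the metrics $g_{ij}(sy)$ converge to $\delta$ in $C^2$, and the functions $\tau_s(sy)/\tau(o)$ converge uniformly to $\tau_*$.

Fix $s$ so small that these rescaled data satisfy the hypothesis of Theorem \ref{gap}, that $(g,\tau_s)\in\mathcal U$, and that $t'+\log(s\tau(o))\le0$. The hypothesis of Theorem \ref{gap} persists on an open neighborhood $\mathcal U'\subset\mathcal U$ of $(g,\tau_s)$. By Remark \ref{scaling}, $\Theta_k$ does not vanish at any solution for a pair in $\mathcal U'$. It equals $-\frac12$ at the $k$ solutions in (b).

Now apply Proposition \ref{large} to $\tau_s$, with $t=1-\log(s\tau(o))$ and $\epsilon$ small. We get a pair $(g,\tau')\in\mathcal U'$ near which there is always a solution with $\Theta_k(w)=\frac12$ and $w$ uniformly bounded. Hence $(g,\tau')\in\mathcal O_{k+1}$.
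\end{proof}

\begin{Corollary}
For every smooth metric $g$, the space $\V(g,\tau)$ has infinitely many connected components for all $\tau$ in a dense $G_\delta$ subset of $\{\tau\in L^p:\tau\ge0\}$.
\end{Corollary}
\begin{proof}
This metric space is complete, and smooth positive functions are dense in it. Apply Baire's theorem to the open dense subsets $\{\tau\ge0:(g,\tau)\in\mathcal O_k\}$.
\end{proof}

\begin{Corollary}\label{nogo}
Let $(g,\tau)\in\mathcal O_2$ be smooth. No connected space maps continuously onto the set of smooth vacuum data with conformal class $[g]$ and mean curvature $\tau$. In particular, for every lapse $\mathcal N$, at least one of the following holds for \eqref{CE}:
\begin{itemize}
\item the smooth TT-tensors for which there is a solution form a disconnected set;
\item some TT-tensor gives two distinct vacuum data sets;
\item the solution does not depend continuously on the TT-tensor.
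\end{itemize}
\end{Corollary}
\begin{proof}
The first assertion follows from Theorem \ref{main}. By York's decomposition, every smooth trace-free $K$ has the form $\sigma+LW/(2\mathcal N)$ (see \cite{Ma14}). So if none of the three alternatives held, the solution map of \eqref{CE} would be a continuous surjection from a connected space.
\end{proof}

\section{A Gap for the Conformal Factor}
In this section we prove Theorem \ref{gap}. The construction is motivated as follows. The graph of a small function $\eta$ in Minkowski space has mean curvature close to $\Delta\eta$ and induced metric $\delta-d\eta\otimes d\eta$. To make this metric conformally flat one must add a gravitational wave, whose energy is positive (compare Brill--Deser \cite{BD}) and quartic in $\eta$. We scatter many small copies of $\Delta\eta$ over $Q$, with the scaling of the ``strange term'' of Cioranescu--Murat \cite{CM}. Together they act on \eqref{ham} as a large multiple of $e^{4w}$, as long as $w$ is not too large. This excludes the range $0<w<1$.

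\subsection{A Positive Quartic Energy}
To functions $\eta,f$ on $\mathbb R^n$ we associate
$$H=\nabla^2\eta,\qquad \theta=|\nabla\eta|^2,\qquad U=H\nabla\eta=\tfrac12\nabla\theta,\qquad V=U-\Delta\eta\,\nabla\eta,$$
$$m=\frac{n-2}{2c}|\nabla f|^2-\langle U,\nabla f\rangle .$$
A superscript $\circ$ denotes the Euclidean trace-free part. We have
\begin{equation}\label{alg}
\dv V=|H|^2-(\Delta\eta)^2=|H^\circ|^2-\kappa(\Delta\eta)^2,\qquad H^\circ\nabla\eta=\kappa U+\tfrac1nV .
\end{equation}

\begin{Lemma}\label{profile}
There are smooth functions $\eta=\eta_0$ and $f=f_0$ such that $\Delta\eta$ is nonnegative with compact support, $\Delta f=\dv V$,
$$|\nabla^i\eta|\le C_i(1+|y|)^{2-n-i},\qquad |\nabla^if|\le C_i(1+|y|)^{1-n-i}\qquad(i\ge0),$$
and $\mathfrak m:=\int_{\mathbb R^n}m\,dy>0$.
\end{Lemma}
\begin{proof}
Let $\eta_1\not\equiv0$ be radial and decay at infinity, with $0\le\Delta\eta_1\in C_c^\infty$. Choose $\psi\in C_c^\infty(\{\Delta\eta_1>0\})$ with $\int(\partial_1\psi)^2\ne\int(\partial_2\psi)^2$. For all small $t\ne0$, the function $\eta=\eta_1+t\psi$ satisfies $\Delta\eta\ge0$ and
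\begin{equation}\label{aniso}
\int(\partial_1\eta)^2\ne\int(\partial_2\eta)^2,
\end{equation}
because the difference of the two sides is a nonzero polynomial in $t$.

Let $f$ be the decaying solution to $\Delta f=\dv V$. Outside a ball, $\eta$ is a multiple of $|y|^{2-n}$ and $\dv V$ is a multiple of $|y|^{-2n}$. There $f$ is a multiple of $|y|^{2-2n}$ plus a decaying harmonic function. The latter has no $|y|^{2-n}$ term, since $\int\dv V=0$. This proves the decay estimates.

Set $h=d\eta\otimes d\eta\in L^1\cap L^2$ and let $\hat h$ be its unitary Fourier transform. For $\xi\ne0$, let $e=\xi/|\xi|$ and let $h_\perp(\xi)$ be the restriction of $\hat h(\xi)$ to $e^\perp$. Since $\dv V=\Delta\theta-\dv\dv h$, we have $\hat f=\hat\theta-\hat h(e,e)=\tr h_\perp$. From $|h_\perp|^2=|\hat h|^2-2|\hat he|^2+|\hat h(e,e)|^2$ we get
$$\int|\xi|^2|h_\perp|^2d\xi=\int\big(|\nabla h|^2-2|\dv h|^2+|2U-\nabla f|^2\big)dy .$$
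Now $|\nabla h|^2=2\theta|H|^2+2|U|^2$ and $\dv h=\Delta\eta\nabla\eta+U$, so
$$|\nabla h|^2-2|\dv h|^2=2\theta\dv V+4\langle U,V\rangle-4|U|^2=2\dv(\theta V)-4|U|^2 .$$
Hence $\int|\xi|^2|h_\perp|^2=\int(|\nabla f|^2-4\langle U,\nabla f\rangle)$, that is,
$$4\mathfrak m=\int|\xi|^2\Big(|h_\perp|^2-\frac{|\tr h_\perp|^2}{n-1}\Big)d\xi\ \ge0 .$$
If $\mathfrak m=0$, then $h_\perp(\xi)$ is a multiple of the identity for every $\xi\ne0$. Letting $\xi\to0$ along the third axis gives $\hat h_{11}(0)=\hat h_{22}(0)$, which contradicts \eqref{aniso}.
\end{proof}

\subsection{Construction of the Mean Curvature}
Fix $\Lambda>0$, to be chosen at the end. For a large integer $j$, define $A,D,r$ by
$$j^2A^{3n-2}=\Lambda,\qquad D=A^{-3},\qquad r=\frac1{jD}.$$
Thus $A\to0$ as $j\to\infty$, and
\begin{equation}\label{count}
j^nr^{n-2}=\Lambda A^{-4}.
\end{equation}
In the rest of this section, $C$ may depend on $n$ and $\Lambda$, but not on $j$ or on the solution considered.

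Let $\omega\in C_c^\infty(\{|y|<\frac12\})$ equal $1$ for $|y|\le\frac14$. Divide $Q$ into $j^n$ equal cubes $Q_i$ with centers $x_i$. On $Q_i$ set
$$\eta(x)=Ar\,\omega(y/D)\eta_0(y),\qquad f(x)=A^2\omega(y/D)f_0(y),\qquad y=\frac{x-x_i}r,$$
and extend both functions by zero outside $Q$. From now on $H,\theta,U,V,m$ refer to these functions. Our mean curvature is
$$\tau_j=1+\Delta\eta .$$

\begin{Lemma}\label{sizes}
For large $j$ we have $\tau_j\ge\frac12$ and
\begin{gather}
|\nabla\eta|\le CA,\quad |f|\le CA^2,\quad \|H\|_{L^2}\le CA^{-1},\quad \|U\|_{L^2}+\|\nabla f\|_{L^2}\le C,\label{s1}\\
\|\Delta\eta\|_{L^1}+\|\nabla f\|_{L^1}+\|\dv V-\Delta f\|_{L^1}\le CA .\label{s2}
\end{gather}
Moreover, for $F\in C^1(\overline Q)$, with $o(1)\to0$ as $j\to\infty$ independently of $F$,
\begin{equation}\label{s3}
\Big|\int_QFm-\Lambda\mathfrak m\int_QF\Big|\le o(1)\|F\|_{L^\infty}+CA^2\|\nabla F\|_{L^2}.
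\end{equation}
\end{Lemma}
\begin{proof}
The bounds \eqref{s1} follow from Lemma \ref{profile} and \eqref{count} by scaling. In the variable $y$, the cut-off acts only on the annulus $D/4\le|y|\le D/2$. There $\Delta(\omega\eta_0)=O(D^{-n})$, and the equation $\Delta f=\dv V$ fails by $O(D^{-n-1})$. Hence $\Delta\eta\ge-CAr^{-1}D^{-n}\ge-C/j$, and the three norms in \eqref{s2} are bounded respectively by
$$Cj^nAr^{n-1}\le \frac Cj,\qquad Cj^nA^2r^{n-1}\log D\le\frac{CA\log D}j,\qquad \frac{Cj^nA^2r^{n-2}}D\le CA .$$
Since $1/j\le CA^3$, this gives \eqref{s2}.

On $Q_i$ we have $|m|\le CA^4r^{-2}(1+|y|)^{-2n}$. By dominated convergence, $\int_{Q_i}m=j^{-n}\Lambda(\mathfrak m+o(1))$. If $F_i$ is the mean of $F$ on $Q_i$, the scale-invariant Sobolev--Poincar\'e inequality gives
$$\int_{Q_i}|F-F_i||m|\le C\|\nabla F\|_{L^2(Q_i)}\|m\|_{L^{2n/(n+2)}(Q_i)}\le CA^4r^{\frac{n-2}2}\|\nabla F\|_{L^2(Q_i)} .$$
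Summing over $i$, with the Cauchy--Schwarz inequality and \eqref{count}, proves \eqref{s3}.
\end{proof}

\subsection{Proof of the Gap Theorem}
Suppose that $\|g-\delta\|_{C^2(B)}+\|\tau-\tau_j\|_{L^2(B)}<\epsilon_j$, where $\epsilon_j$ is smaller than a small dimensional constant and will be fixed in Step 2. Let $(w,K)$ solve \eqref{sys} on $B$, and set $S=e^{-nw}K$. Take a function $\nu$ and a vector field $X$, both $C^1$ with compact support in $B$. Testing \eqref{ham} with $-\nu$ and \eqref{mom} with $-2e^{-nw}X$, we obtain $\mathcal I(\nu,X)=0$, where
\begin{equation}\label{weak}
\begin{aligned}
\mathcal I(\nu,X)=\int\Big\{&-c\langle\nabla\nu,\nabla w\rangle+\nu\big(b|\nabla w|^2-R+e^{2w}(|S|^2-\kappa\tau^2)\big)\\
&+2\langle S,\nabla X\rangle-2nS(X,\nabla w)-2\kappa\tau\dv X\Big\}dv_g .
\end{aligned}
\end{equation}

Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $Q$. For $\ell\in\{1,2,3,4\}$, fix a smooth nonincreasing function $\zeta=\zeta_\ell$, equal to $1$ on $(-\infty,\ell]$ and to $0$ on $[\ell+1,\infty)$. Define the following functions of $w$:
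$$Z=e^{2w}\zeta,\qquad P=b\zeta-c\zeta'\ \ge b\zeta,\qquad \alpha=\frac{e^{2w}}c\big(\zeta'-(n-2)\zeta\big).$$
The functions $Z,Z',\alpha,\alpha'$ are bounded by $Ce^{2w}$ and vanish for $w\ge\ell+1$. Finally set
$$E=S^\circ-H^\circ,\qquad I_\ell=\int_{\{w<\ell\}}\chi^2\big(|\nabla w|^2+e^{2w}|E|^2\big)dx .$$

\medskip\noindent\emph{Step 1. A rough bound.}
Take $\nu=\chi^2\zeta_4(w)$ and $X=0$ in \eqref{weak}. The term containing $\nabla\chi$ is absorbed, up to a constant, by $\frac b2\chi^2\zeta|\nabla w|^2$. Since $\|\tau\|_{L^2}+\|H\|_{L^2}\le CA^{-1}$, we get
\begin{equation}\label{rough}
I_4\le CA^{-2}.
\end{equation}

\medskip\noindent\emph{Step 2. Reduction to the flat metric.}
For $\ell\in\{1,2,3\}$ we use
$$\nu=\chi^2\zeta(w)+\nu_1,\qquad \nu_1=\alpha(w)f+\tfrac12Z(w)\theta,\qquad X=-Z(w)\nabla\eta,$$
where $\nabla\eta$ is the Euclidean gradient. Let $\mathcal I_0$ be the expression \eqref{weak} with $(g,\tau,S)$ replaced by $(\delta,\tau_j,S^\circ)$. The test functions and their derivatives vanish where $w\ge\ell+1$, and
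$$|\nu|\le C_j\chi^2,\qquad|\nabla\nu|\le C_j\chi(1+\chi|\nabla w|),$$
$$|X|\le C_j\chi^2e^{2w},\qquad|\nabla X|\le C_j\chi^2e^{2w}(1+|\nabla w|).$$
Also $|S-S^\circ|\le C\epsilon_j|S^\circ|$, because $\tr_gS=0$. By the Cauchy--Schwarz inequality,
$$|\mathcal I(\nu,X)-\mathcal I_0(\nu,X)|\le C_j\epsilon_j(1+I_{\ell+1}),$$
with $C_j$ independent of the solution. We fix $\epsilon_j$ so that $C_j\epsilon_j\le A$. Write $\approx$ for equality up to an error bounded by $CA(1+I_{\ell+1})$. Then $\mathcal I_0(\nu,X)\approx0$. All computations below are Euclidean.

\medskip\noindent\emph{Step 3. Completing the squares.}
Since $\int\dv X=0$, we have
\begin{align*}
\mathcal I_0(\chi^2\zeta,X)=\int\Big\{&\chi^2P|\nabla w|^2-2c\chi\zeta\langle\nabla\chi,\nabla w\rangle\\
&+\chi^2Z\big(|S^\circ|^2-2\langle S^\circ,H\rangle-\kappa\tau_j^2+2\kappa(\Delta\eta)^2\big)\\
&+2(nZ-Z')S^\circ(\nabla\eta,\nabla w)+2\kappa Z'\Delta\eta\langle\nabla\eta,\nabla w\rangle\Big\}.
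\end{align*}
By \eqref{alg}, the bracket on the second line equals $|E|^2-\dv V-\kappa(1+2\Delta\eta)$. We integrate $-Z\dv V$ by parts. In the third line we substitute $S^\circ=H^\circ+E$ and $\Delta\eta\nabla\eta=U-V$. The terms $Z\Delta\eta$ and $(nZ-Z')E(\nabla\eta,\nabla w)$ have integrals $\approx0$ by \eqref{s1} and \eqref{s2}. The terms containing $U$ and $V$ add up to the scalar product of $\nabla w$ with
$$2(nZ-Z')\big(\kappa U+\tfrac1nV\big)+2\kappa Z'(U-V)+Z'V=cZU-e^{2w}\zeta'V .$$
Since $e^{2w}\zeta'\nabla w$ is the gradient of a bounded function of $w$, \eqref{s2} allows us to replace $V$ by $\nabla f$. Thus
\begin{equation}\label{part1}
\begin{aligned}
\mathcal I_0(\chi^2\zeta,X)\approx\int\Big\{&\chi^2\big(P|\nabla w|^2+Z|E|^2-\kappa Z\big)-2c\chi\zeta\langle\nabla\chi,\nabla w\rangle\\
&+\langle cZU-e^{2w}\zeta'\nabla f,\nabla w\rangle\Big\}.
\end{aligned}
\end{equation}

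Next, $|\nu_1|\le CA^2$ and $\nabla\nu_1=\alpha\nabla f+ZU+O(A^2|\nabla w|)$. Moreover,
$$|S^\circ|^2-\kappa\tau_j^2=\dv V+2\langle E,H\rangle+|E|^2-\kappa(1+2\Delta\eta).$$
After multiplication by $\nu_1e^{2w}$, the last three terms have integrals $\approx0$; for $\langle E,H\rangle$ this uses $A^2\|H\|_{L^2}\le CA$. In the first term we replace $\dv V$ by $\Delta f$ and integrate by parts. This gives
\begin{equation}\label{part2}
\mathcal I_0(\nu_1,0)\approx-\int\big\langle\alpha\nabla f+ZU,\ c\nabla w+e^{2w}\nabla f\big\rangle .
\end{equation}

In the sum of \eqref{part1} and \eqref{part2}, the terms in $\langle U,\nabla w\rangle$ cancel. The function $\alpha$ was chosen so that
$$-e^{2w}\zeta'-c\alpha=\frac{2e^{2w}}cP,\qquad -e^{2w}\alpha=\frac{e^{4w}}{c^2}P+\frac{n-2}{2c}e^{4w}\zeta .$$
Set $G=\nabla w+c^{-1}e^{2w}\nabla f$, which equals $\nabla w$ wherever $\nabla\chi\ne0$. We obtain
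$$\int\Big\{\chi^2\big(P|G|^2+Z|E|^2-\kappa Z\big)-2c\chi\zeta\langle\nabla\chi,G\rangle+e^{4w}\zeta m\Big\}\approx0 .$$
Since $P\ge b\zeta$, Young's inequality yields
\begin{equation}\label{key}
\int\chi^2\zeta\Big(\frac b2|G|^2+e^{2w}|E|^2\Big)+\int_Qe^{4w}\zeta m\le C_0+CA(1+I_{\ell+1}),
\end{equation}
where $C_0=\frac{2c^2}b\int|\nabla\chi|^2+e^8\int\chi^2$ \emph{does not depend on $\Lambda$}.

\medskip\noindent\emph{Step 4. Conclusion.}
By \eqref{s1}, $\|m\|_{L^1}+\|\nabla f\|_{L^2}\le C$. So \eqref{key} implies $I_\ell\le C+CAI_{\ell+1}$. Starting from \eqref{rough}, we find $I_3\le CA^{-1}$ and then $I_2\le C$.

Now take $\ell=1$ and $F=e^{4w}\zeta(w)\ge0$. Then $\|F\|_{L^\infty}+\|\nabla F\|_{L^2(Q)}\le C$, and $F\ge1$ on $\Sigma=Q\cap\{0<w<1\}$. For all $j$ beyond a threshold depending only on $n$ and $\Lambda$, \eqref{key} and \eqref{s3} give
$$\frac b2\int_\Sigma|G|^2+\Lambda\mathfrak m\,|\Sigma|\le C_0+1 .$$
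Using \eqref{s2}, we deduce that
$$\int_Q|\nabla T(w)|=\int_\Sigma|\nabla w|\le|\Sigma|^{1/2}\|G\|_{L^2(\Sigma)}+CA\le C_1\Lambda^{-1/2}+CA,$$
with $C_1$ independent of $\Lambda$. Suppose that $\int_QT(w)=\frac12$. Since $|T(w)-\frac12|=\frac12$ on $Q\setminus\Sigma$, the Poincar\'e inequality gives
$$\frac12\Big(1-\frac{C_0+1}{\Lambda\mathfrak m}\Big)\le\int_Q\Big|T(w)-\frac12\Big|\le C(n)\big(C_1\Lambda^{-1/2}+CA\big).$$
This is false if we choose first $\Lambda$ and then $j$ large enough. Theorem \ref{gap} follows, with $\tau_*=\tau_j$ and $\epsilon_*=\epsilon_j$. \qed

\begin{Remark}
The gap persists for smooth data with energy density $\mu$ and momentum density $J$ satisfying $\mu\ge|J|_{\widetilde g}$. The identity $\mathcal I=0$ becomes $\mathcal I+2\int(e^{2w}\mu\nu+J(X))dv_g=0$, and $|e^{2w}\mu\nu_1|+|J(X)|\le CAe^{2w}\mu$. So it suffices to add $e^{2w}\mu$ inside the brackets in $I_\ell$ and on the left of \eqref{key}. Thus the solutions in Theorem \ref{main} cannot be joined, at fixed $([g],\tau)$, even through data with matter obeying the dominant energy condition.
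\end{Remark}

\section{Existence of Large Solutions}
In this section we prove Proposition \ref{large}. We call a smooth pair $(w,K)$ a \emph{dust solution} if it satisfies \eqref{mom} and $\mathcal H(w,K)>0$. We first construct large dust solutions, and then replace the dust by an oscillating TT-tensor.

\subsection{Large Dust Solutions}
As in the derivation of the limit equation \cite{DGH,Ng}, only the last two terms of $\mathcal H$ matter at large scales. The resulting problem is convex, and we solve it by duality. The vector fields that appear as obstructions generalize the field $\nabla\log\tau$ used for nonexistence in \cite{Ng2}.

\begin{Lemma}\label{dust}
Let $g$ and $\tau_0>0$ be smooth and let $\epsilon>0$. There is a smooth $\tau>0$ with $\mathbf d(\tau,\tau_0)<\epsilon$ which satisfies \eqref{nosym} and admits dust solutions with $\min w$ arbitrarily large.
\end{Lemma}
\begin{proof}
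Let $\{x_i\}$ be a finite $\varrho$-dense subset of $M$, and let $d_i$ be the distance to $x_i$. With $\omega\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, set
$$\tau=\tau_0+\sum_i\omega(d_i/s)\big(\tau_0(x_i)-d_i^2-\tau_0\big).$$
For $s$ small, depending on the $x_i$, the summands have disjoint supports, $\tau>0$, $\mathbf d(\tau,\tau_0)<\epsilon$ and $|d\tau|\le C\tau$. Here and below, $C$ depends only on $g$ and $\tau_0$. Near $x_i$ we have $\tau=\tau_0(x_i)-d_i^2$.

Let $\mathcal C$ be the convex cone of smooth pairs $(u,K)$ with $K$ symmetric, trace-free and $|K|<\sqrt\kappa\,\tau u$. We claim that, for $\varrho$ small, the only vector field $X\in L^{p/(p-1)}$ satisfying
\begin{equation}\label{dual}
\int\langle X,\kappa u\,d\tau-\dv K\rangle\ge0\qquad\text{for all }(u,K)\in\mathcal C
\end{equation}
is $X=0$. Taking $K=0$ shows that $X(\tau)\ge0$. Using $\pm K$ and letting $u$ tend to $|K|/(\sqrt\kappa\,\tau)$, we get $|\int\langle X,\dv K\rangle|\le C\int|X||K|$ for every $K$. Hence $LX$ is a function and $|LX|\le C|X|$. By \eqref{korn} and repeated use of the Sobolev embedding, $X\in W^{1,2n}$ and
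$$\|X\|_{C^{0,1/2}}\le C\|X\|_{L^\infty}.$$
In normal coordinates at $x_i$, the inequality $X(\tau)\ge0$ reads $X(x)\cdot x\le0$ near the origin. By continuity, $X(x_i)=0$. Therefore $\|X\|_{L^\infty}\le C\varrho^{1/2}\|X\|_{L^\infty}$, which proves the claim.

A conformal Killing field with $X(\tau)\equiv0$ satisfies \eqref{dual}, so \eqref{nosym} holds. Consider the image of $\mathcal C$ under $(u,K)\mapsto\kappa u\,d\tau-\dv K$. It is a nonempty convex set of smooth $1$-forms. By Lemma \ref{iso}, elliptic regularity and the embedding $W^{2,p}\subset C^1$, it is open among smooth $1$-forms for the $L^p$ norm. If it did not contain $0$, the Hahn--Banach theorem would give a nonzero $X$ satisfying \eqref{dual}. So there is $(u,K)\in\mathcal C$ with $\dv K=\kappa u\,d\tau$.

Write $u=e^{nw}$. For every constant $t$, the pair $(w+t,e^{nt}K)$ satisfies \eqref{mom}, and
$$\mathcal H(w+t,e^{nt}K)=R-c\Delta w-b|\nabla w|^2+e^{2t+2w}\big(\kappa\tau^2-u^{-2}|K|^2\big)$$
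is positive for all large $t$.
\end{proof}

\subsection{From Dust to Vacuum}
It is a classical idea that high-frequency gravitational waves imitate matter; see Burnett \cite{Bu} and, for the constraint equations, Touati \cite{To}. Here only $K$ is allowed to oscillate.

\begin{Lemma}\label{TT}
Let $g$ be smooth. There are linear maps $a\mapsto\sigma_\lambda[a]$, $\lambda\ge1$, from smooth functions to smooth TT-tensors, each bounded from $C^1$ to $C^0$, with the following property. If $\lambda\to\infty$ along a sequence and $a_\lambda\to a$ in $C^1$, then $\sigma_\lambda[a_\lambda]\rightharpoonup0$ and $|\sigma_\lambda[a_\lambda]|^2\rightharpoonup a^2$, weakly-$*$ in $L^\infty$.
\end{Lemma}
\begin{proof}
Choose smooth functions $\chi_1,\dots,\chi_l$, supported in small coordinate balls, with $\sum\chi_i^2=1$. On the $i$-th ball take a coordinate function $z_i$ and orthonormal $1$-forms $e^1,e^2$ orthogonal to $dz_i$. Set $E_i=e^1\otimes e^1-e^2\otimes e^2$ and
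$$\hat\sigma_\lambda[a]=a\sum_i\chi_iE_i\cos(\lambda^iz_i).$$
Since $|E_i|^2=2$ and the frequencies $\lambda^i$ have different orders, $\hat\sigma_\lambda[a_\lambda]$ has the two required weak limits. Since $E_i(\nabla z_i,\cdot)=0$, its divergence is bounded and tends weakly to $0$. Solve $\dv LY_\lambda=\dv\hat\sigma_\lambda$ with $Y_\lambda\perp\mathfrak c$. Then $Y_\lambda\rightharpoonup0$ in $W^{2,p}$, so $LY_\lambda\to0$ uniformly. Take $\sigma_\lambda=\hat\sigma_\lambda-LY_\lambda$.
\end{proof}

\begin{Proposition}\label{fill}
Let $(g_0,\tau_0)$ be smooth and satisfy \eqref{nosym}, and let $(w_0,K_0)$ be a dust solution for it. Then every $(g,\tau)$ near $(g_0,\tau_0)$ in $\mathcal D$ admits a solution to \eqref{sys} with $|w-w_0|\le1$. This solution is smooth if $\tau$ is smooth.
\end{Proposition}
\begin{proof}
\emph{Step 1. The vector equation.}
For $v\in C^1$ small, we look for a solution to \eqref{mom} of the form
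$$w=w_0+v+\psi,\qquad K=K_0-\tfrac1n(\tr_gK_0)g+L_gW .$$
Here $(\psi,W)\in\mathcal F\times(W^{1,p}\cap\mathfrak c^\perp)$, these spaces being defined by $(g_0,\tau_0)$. The expression $\dv_gK-\kappa e^{nw}d\tau\in W^{-1,p}$ and its derivative in $(\psi,W)$ are continuous in all the variables. At $(\psi,W,v,g,\tau)=(0,0,0,g_0,\tau_0)$ it vanishes, and its derivative is an isomorphism by Lemma \ref{iso}. The implicit function theorem gives $(\psi,W)$ as a continuous function of $(v,g,\tau)$ near $(0,g_0,\tau_0)$. We may assume that $|w-w_0|\le1$ there.

\medskip\noindent\emph{Step 2. The amplitude.}
Define a continuous map with values in $L^{p/2}$ by
$$\rho(v,g,\tau)=e^{(2n-2)w}\big(R-c\Delta(w_0+\psi)-cv-b|\nabla w|^2+\kappa\tau^2e^{2w}\big)-|K|^2 .$$
For a TT-tensor $\sigma$ of $g$, the pair $(w,K+\sigma)$ solves \eqref{sys} if and only if
\begin{equation}\label{fixed}
v=\frac1c(1-\Delta)^{-1}\Big[e^{(2-2n)w}\big(2\langle K,\sigma\rangle+|\sigma|^2-\rho\big)\Big].
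\end{equation}
Fix $0<\gamma<1-2n/p$. The operator $\xi\mapsto c^{-1}(1-\Delta)^{-1}(e^{(2-2n)w}\xi)$ is compact from $L^{p/2}$ to $C^{1,\gamma}$. Its norm is at most a constant $C_2$, for all $g$ near $g_0$ and $|w-w_0|\le1$.

When $(g,\tau)=(g_0,\tau_0)$, we have $\dv LW=\kappa(e^{nw}-e^{nw_0})d\tau_0$, so $W$ depends continuously on $v$ in $W^{2,p}$. Hence $v\mapsto\rho(v,g_0,\tau_0)$ is continuous from $C^1$ to $C^0$. Its value at $v=0$ is $e^{(2n-2)w_0}\mathcal H(w_0,K_0)>0$. So for a small $\beta>0$, it is defined and positive on
$$\mathcal B=\{v:\|v\|_{C^{1,\gamma}}\le\beta\},$$
which is a compact convex subset of $C^1$.

Put $a(v)=e^{t\Delta_{g_0}}\sqrt{\rho(v,g_0,\tau_0)}$. This function is smooth and depends continuously on $v$. By compactness of $\mathcal B$, we can choose first $t>0$ small and then a neighborhood $\mathcal U$ of $(g_0,\tau_0)$ so that
\begin{equation}\label{approx}
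\|a(v)^2-\rho(v,g,\tau)\|_{L^{p/2}}\le\frac\beta{2C_2}\qquad\text{for all }v\in\mathcal B,\ (g,\tau)\in\mathcal U .
\end{equation}

\medskip\noindent\emph{Step 3. The fixed point.}
Fix $(g,\tau)\in\mathcal U$. Let $\mathcal T_\lambda(v)$ be the right side of \eqref{fixed} with $\sigma=\sigma_\lambda[a(v)]$, the tensor given by Lemma \ref{TT} for $g$. The map $\mathcal T_\lambda:\mathcal B\to C^1$ is continuous. We claim that it preserves $\mathcal B$ for large $\lambda$.

If not, there are $\lambda\to\infty$ and $v_\lambda\in\mathcal B$ with $\|\mathcal T_\lambda(v_\lambda)\|_{C^{1,\gamma}}>\beta$. We may assume that $v_\lambda$ converges in $C^1$. Then $w$ and $a(v_\lambda)$ converge in $C^1$, and $K$ converges in $L^p$. By Lemma \ref{TT},
$$2\langle K,\sigma\rangle+|\sigma|^2-a(v_\lambda)^2\rightharpoonup0\quad\text{in }L^{p/2},$$
so the contribution of this term to \eqref{fixed} tends to $0$ in $C^{1,\gamma}$. By \eqref{approx}, the remaining term has norm at most $\beta/2$. This is a contradiction.

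Schauder's theorem now gives a fixed point $v\in\mathcal B$. It lies in $W^{2,p/2}$, and $(w,K+\sigma)\in\V(g,\tau)$. If $\tau$ is smooth, then $(w,W)$ solves a semilinear elliptic system with smooth coefficients, since $\sigma$ is smooth. Starting from $w\in C^1$ and using \eqref{mom} and \eqref{ham} alternately, we see that the solution is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Lemma \ref{dust} gives $\tau$ and a dust solution with $w_0\ge t+1$. Apply Proposition \ref{fill} and take $t'=\max w_0+1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} M. T. Anderson, \textit{On the conformal method for the Einstein constraint equations}, arXiv:1812.06320.
\bibitem{BD} D. Brill and S. Deser, \textit{Variational methods and positive energy in general relativity}, Ann. Physics 50 (1968), 548--570.
\bibitem{Bu} G. A. Burnett, \textit{The high-frequency limit in general relativity}, J. Math. Phys. 30 (1989), 90--96.
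\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, \textit{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969), 329--335.
\bibitem{CBY} Y. Choquet-Bruhat and J. W. York, \textit{The Cauchy problem}, General relativity and gravitation, Vol. 1, Plenum, 1980, 99--172.
\bibitem{CM} D. Cioranescu and F. Murat, \textit{A strange term coming from nowhere}, Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 45--93.
\bibitem{CG} A. Coudray and R. Gicquaud, \textit{A new approach towards the construction of initial data in general relativity with positive Yamabe invariant and arbitrary mean curvature}, arXiv:2603.21214.
\bibitem{DGH} M. Dahl, R. Gicquaud and E. Humbert, \textit{A limit equation associated to the solvability of the vacuum Einstein constraint equations by using the conformal method}, Duke Math. J. 161 (2012), 2669--2697.
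\bibitem{De} E. Delay, \textit{Conformally covariant parameterizations for relativistic initial data}, arXiv:1601.05944.
\bibitem{DHKM} J. Dilts, M. Holst, T. Kozareva and D. Maxwell, \textit{Numerical bifurcation analysis of the conformal method}, arXiv:1710.03201.
\bibitem{GG} R. Gicquaud and J. Gl\"ockle, \textit{On the topology of the space of vacuum initial data sets}, arXiv:2609.39987.
\bibitem{HNT} M. Holst, G. Nagy and G. Tsogtgerel, \textit{Rough solutions of the Einstein constraints on closed manifolds without near-CMC conditions}, Comm. Math. Phys. 288 (2009), 547--613.
\bibitem{Is} J. Isenberg, \textit{Constant mean curvature solutions of the Einstein constraint equations on closed manifolds}, Class. Quantum Grav. 12 (1995), 2249--2274.
\bibitem{IM} J. Isenberg and V. Moncrief, \textit{A set of nonconstant mean curvature solutions of the Einstein constraint equations on closed manifolds}, Class. Quantum Grav. 13 (1996), 1819--1847.
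\bibitem{Li} A. Lichnerowicz, \textit{L'int\'egration des \'equations de la gravitation relativiste et le probl\`eme des $n$ corps}, J. Math. Pures Appl. 23 (1944), 37--63.
\bibitem{Ma09} D. Maxwell, \textit{A class of solutions of the vacuum Einstein constraint equations with freely specified mean curvature}, Math. Res. Lett. 16 (2009), 627--645.
\bibitem{Ma11} D. Maxwell, \textit{A model problem for conformal parameterizations of the Einstein constraint equations}, arXiv:0909.5674.
\bibitem{Ma14} D. Maxwell, \textit{The conformal method and the conformal thin-sandwich method are the same}, arXiv:1402.5585.
\bibitem{MaD} D. Maxwell, \textit{Initial data in general relativity described by expansion, conformal deformation and drift}, arXiv:1407.1467.
\bibitem{Ng} T. C. Nguyen, \textit{Applications of fixed point theorems to the vacuum Einstein constraint equations with non-constant mean curvature}, Ann. Henri Poincar\'e 17 (2016), 2237--2263.
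\bibitem{Ng2} T. C. Nguyen, \textit{Nonexistence and nonuniqueness results for solutions to the vacuum Einstein conformal constraint equations}, arXiv:1507.01081.
\bibitem{To} A. Touati, \textit{High-frequency solutions to the constraint equations}, arXiv:2206.13062.
\bibitem{York} J. W. York, \textit{Conformal ``thin sandwich'' data for the initial-value problem of general relativity}, arXiv:gr-qc/9810051.
\end{thebibliography}
\end{document}
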